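# Two short proofs for Sum Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elad, Rain, Immerman, Kovács and Sagiv proved that Sum Logic is decidable with one balance function and no arithmetic, and undecidable with three balance functions, addition and order. We give short proofs of both results. Decidability follows by deleting addresses and swapping two numbers. It needs no case analysis of formulas and no Presburger arithmetic, and it gives an optimal bound on the number of addresses. Undecidability follows from one telescoping sum. The same sum shows that a single balance function already gives undecidability, which also settles the two-function case that they left open.

## 1. The theorem and what is new

### Sum Logic

A vocabulary of Sum Logic has:

- address constants $a_1,\dots,a_l$;
- balance functions $b_1,\dots,b_m$ from addresses to $\mathbb N=\{0,1,2,\dots\}$;
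- number constants $c_1,\dots,c_d$ and totals $s_1,\dots,s_m$;
- equality and numerals, and possibly $+$ and $\le$.

A *sentence* is a universal first-order sentence whose variables range over addresses.

A *structure* interprets these symbols over $\mathbb N$ and a finite, possibly empty, set $A$ of addresses. Numerals, $+$ and $\le$ have their usual meanings. We call $s_j$ the *claimed total* and $\sum_{x\in A}b_j(x)$ the *true total*.

A *model* of $\varphi$ is a structure that satisfies $\varphi$ and in which each claimed total equals the true total. The satisfiability problem asks whether $\varphi$ has a model. Allowing infinite $A$ would change nothing: the totals are finite, and unnamed addresses whose balances are all zero can be deleted.

### Previously known results

Sum Logic comes from [1]; see also Elad's thesis [2]. The main result of [1] has two halves.

**(A)** With $m=1$ and neither $+$ nor $\le$, satisfiability is decidable. A sentence $\varphi$ that has a model with distinct $a_i$ has such a model with at most $l+|\varphi|+1$ addresses [1, Theorem 2 and Corollary 1]. Here the length $|\varphi|$ is at least the value of every numeral in $\varphi$.

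**(B)** With $l\ge2$, $m\ge3$, any $d$, and both $+$ and $\le$, satisfiability is undecidable [1, Theorem 5].

The case $m=2$ is posed as an open problem in the conclusions of [1]. I know of no later simplification of either proof and no solution of that problem. Other work on arrays with sums, such as [3], concerns different languages.

### Results

**Theorem 1.** *Let $\varphi$ be a sentence with one balance function and neither $+$ nor $\le$. Let $K\ge1$ be an upper bound on its numerals, and put $n=l+K+1$. If $\varphi$ has a model, then it has a model with the same equalities among the $a_i$ in which*

1. *there are at most $n$ addresses, and*
2. *all balances, all number constants and the total are at most $n(K+n)+d$.*

*Hence satisfiability is decidable by exhaustive search.*

Taking $K=|\varphi|$ gives (A), including its bound.

**Theorem 2.** *With $l\ge2$, $m\ge3$, any $d$, and both $+$ and $\le$, satisfiability is undecidable, even for sentences with two variables.*

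This gives (B).

**Theorem 3.** *With $l\ge2$, any $d$, and both $+$ and $\le$, satisfiability is undecidable for every $m\ge1$.*

Sections 2 and 3 are the complete proofs of (A) and (B). The only outside result they use is the undecidability of Post's correspondence problem, which replaces the halting problem used in [1]. Sections 4 and 5 contain Theorem 3 and some complements.

### What is simpler

The proof of (A) in [1] has three stages. It first reduces to distinct address constants by enumerating partitions. It then removes an unnamed address of least balance from a minimal model, shifts the number constants, and checks the result by a structural induction with sixteen atomic cases. Finally it translates the problem into Presburger arithmetic and proves the translation correct.

We keep one idea from that proof: after a deletion, a total of many positive balances still exceeds every numeral and every balance. The new step is to correct the total by a transposition of $\mathbb N$. A transposition is an isomorphism, so there are no atomic cases to check. Transpositions also make all the numbers small, so the first and third stages disappear.

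The proof of (B) in [1] spreads each machine configuration over four addresses. It uses a counting function, a labelling function, separators and an eight-variable transition axiom. Our proof uses one address per step and two variables, and has no block layout to enforce.

## 2. Decidability: proof of Theorem 1

Write $b$ for the balance function and $s$ for its claimed total. Two operations on a structure preserve the truth of $\varphi$.

- **Delete** any addresses not named by the $a_i$, leaving $s$ unchanged. This preserves $\varphi$ because $\varphi$ is universal.
- **Swap** two numbers greater than $K$ wherever they occur as values of $b$, of the $c_k$, or of $s$. This is an isomorphism for the symbols of $\varphi$, since $\varphi$ compares numbers only by equality and its numerals are fixed.

Neither operation changes the $a_i$. Either may make the claimed total wrong, but there is a repair:

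> $(*)$ If the claimed total and the true total both exceed $K$ and every balance, swap them. No balance changes, so the result is a model.

**Few addresses.** Start with a model. Keep the named addresses and $K+1$ addresses of positive balance, or all addresses of positive balance if there are fewer. Delete the rest. At most $n$ addresses remain. Let $t$ be their true total.

If $t=s$, we have a model. Otherwise a positive balance was deleted, so $s>t$ and at least $K+1\ge2$ positive balances remain. Then $t$ exceeds $K$ and every remaining balance, and $(*)$ applies. This proves part 1.

**Small numbers.** Among the models with these addresses and these $a_i$, take one with the least total $s$. Suppose some balance $v$ exceeds $K+n$. There are at most $n-1$ other addresses, so some $u\in\{K+1,\dots,K+n\}$ is not a balance. Swap $u$ and $v$. The true total drops to some $t<s$.

- If only one address has positive balance, then $s=v$, and both totals become $u$.
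- If at least two do, then $s>v$, so the claimed total stays $s$. Also $t$ exceeds every new balance, including $u>K$. So $(*)$ applies.

Either way we get a model with a smaller total, a contradiction. Thus all balances are at most $K+n$, and $s\le T:=n(K+n)$.

Finally, while some $c_k$ exceeds $T+d$, swap its value with a number in $\{T+1,\dots,T+d\}$ that is not the value of any $c_j$. This changes neither $b$ nor $s$, and ends after at most $d$ swaps. This proves part 2.

Up to renaming addresses, finitely many structures obey both bounds, and each can be checked directly. ∎

## 3. Undecidability: proof of Theorem 2

### Post's problem in numbers

Post [4] proved the following problem undecidable. Given finitely many pairs $(U_j,V_j)$ of nonempty binary words, is there a nonempty sequence $j_1,\dots,j_k$ with $U_{j_1}\cdots U_{j_k}=V_{j_1}\cdots V_{j_k}$?

We use the standard numerical coding. Write $[W]$ for the value of a word $W$ in binary, and code $W$ by $[1W]$. This code is injective, and the empty word has code $1$. Appending one of the given pairs is described by the quantifier-free formula

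$$R(p,q,p',q'):\qquad\bigvee_j\Big(p'=2^{|U_j|}p+[U_j]\ \wedge\ q'=2^{|V_j|}q+[V_j]\Big).$$

Multiplication by a fixed number abbreviates repeated addition.

A *run* is a sequence $(p_0,q_0),\dots,(p_k,q_k)$ that starts at $(1,1)$ and whose consecutive pairs satisfy $R$. All its entries are positive. It is *successful* if $p_k=q_k>1$. The instance has a solution exactly when there is a successful run.

### One telescoping sum

A universal sentence cannot say directly that each step of a run has a next step. We use the total to rule out missing steps. Consider the sentence

$$\forall x,y\ \Big[\,b(a_1)\le b(x)\le b(a_2)\ \wedge\ \big(x=y\ \vee\ 2b(x)\le b(y)\ \vee\ 2b(y)\le b(x)\big)\Big].\tag{D}$$

In a model of (D), list the balances, with multiplicity, as $v_0\le\dots\le v_r$. Then $v_0=b(a_1)$ and $v_r=b(a_2)$. Each *excess* $e_i=v_i-2v_{i-1}$ is nonnegative, and

$$e_1+\dots+e_r=(s-v_0)-2(s-v_r)=2b(a_2)-s-b(a_1).\tag{1}$$

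### The reduction

Call the three balance functions $b,f,g$, and let $s$ be the total of $b$. Take the conjunction of (D) with

$$b(a_1)=f(a_1)=g(a_1)=1,\qquad s+1=2b(a_2),\qquad f(a_2)=g(a_2)>1,$$

$$\forall x,y\ \big[\,b(y)=2b(x)\ \to\ R(f(x),g(x),f(y),g(y))\,\big].$$

In a model, the right side of (1) is $0$, so every excess is $0$. The values of $b$ are therefore $1,2,4,\dots,2^r$, each taken once. Reading $(f,g)$ in this order gives a successful run.

Conversely, given a successful run, take addresses $0,\dots,k$ with $a_1=0$ and $a_2=k$. Put $b(i)=2^i$, $f(i)=p_i$ and $g(i)=q_i$, and give the totals their true values. Since $s=2^{k+1}-1$, this is a model. Any further symbols of the vocabulary go unused. ∎

## 4. One function suffices: proof of Theorem 3

Instead of forcing the excesses to vanish, we keep them small and store the run in them. Take (D) together with

$$2b(a_2)<s+2b(a_1).\tag{2}$$

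By (1), this says exactly that $e_1+\dots+e_r<v_0$. In particular $v_0>0$, so the balances are distinct. Three facts follow.

**Every sequence can be stored.** Given any $e_1,\dots,e_r\in\mathbb N$, put $v_0=1+\sum_i e_i$ and $v_i=2v_{i-1}+e_i$. These balances give a model of (D) and (2).

**The successor is definable.** In any model of (D) and (2) we have $2v_{i-1}\le v_i<3v_{i-1}$, because $e_i<v_0$. Two steps multiply a balance by at least $4$. So the formula

$$\operatorname{Next}(x,y):\qquad b(x)<b(y)<3b(x)$$

holds exactly when $y$ immediately follows $x$ in order of balance.

**The length can be bounded below.** Since $v_r=2^rv_0+\sum_i2^{r-i}e_i$, we have $2^rv_0\le v_r<2^{r+1}v_0$. So $r\ge6$ is expressed by

$$64\,b(a_1)\le b(a_2).\tag{3}$$

Now write $E_j$ for $b(x_j)-2b(x_{j-1})$. The subtraction is only shorthand, as negative terms can be moved to the other side of each comparison. Let (W) be the universal sentence saying that, whenever $\operatorname{Next}(x_{j-1},x_j)$ holds for $j=1,\dots,6$:

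- **(a)** if $x_0=a_1$, then $(E_1,E_2,E_3)=(0,1,1)$;
- **(b)** if $E_1=0$, then $E_4=0$ and $R(E_2,E_3,E_5,E_6)$;
- **(c)** if $x_6=a_2$, then $E_4=0$ and $E_5=E_6>1$.

We show that the conjunction of (D), (2), (3) and (W) has a model exactly when there is a successful run.

Given a successful run, store the sequence

$$0,p_0,q_0,\ \ 0,p_1,q_1,\ \ \dots,\ \ 0,p_k,q_k.$$

Its length is at least $6$, because $k\ge1$. Its zeros are exactly the first entries of the triples. So (3) and (a)–(c) hold.

Conversely, take a model. By (3), $r\ge6$. Cut $e_1,\dots,e_r$ into triples from the left, leaving at most two entries over. By (a), (b) and induction, the complete triples are $(0,p_i,q_i)$ for some run.

The entry $e_{r-2}$ lies in a complete triple, and it is $0$ by (c). The entries of a run are positive, so $e_{r-2}$ starts its triple. That triple is therefore $(e_{r-2},e_{r-1},e_r)$, and (c) says that the run is successful. ∎

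Geometrically spaced positions have been used before, by Horbach, Voigt and Weidenbach [5], for Presburger arithmetic with a unary predicate. There the quantifiers range over all of $\mathbb N$, so later positions exist automatically. Here their existence comes from identity (1). Coding finite sequences among rapidly growing numbers is also a familiar route to undecidability in expansions of Presburger arithmetic; see, for example, [6].

## 5. Complements

Nothing in this section is needed for Theorems 1–3.

### The address bound is optimal

Consider the sentence saying that the $a_i$ are distinct and have balance $0$, that every other address has balance $1$, and that $s\ne0,\dots,s\ne K$. It is satisfiable, and every model has at least $l+K+1$ addresses. So part 1 of Theorem 1 is sharp for every $l$ and every $K\ge1$.

### The general criterion

To prove (A), the authors of [1] show that any fragment with a computable bound on the number of addresses is decidable [1, Theorem 4]. For completeness, here is a short form of their argument.

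**Proposition 4.** *Over any vocabulary, one can decide, given $\varphi$ and $n$, whether $\varphi$ has a model with at most $n$ addresses.*

*Proof.* Try each address set $\{1,\dots,r\}$ with $0\le r\le n$, and each interpretation of the $a_i$ in it. Expand the quantifiers into conjunctions and evaluate the equalities between addresses. Replace $b_j(i)$ by an unknown $y_{ji}$, and $s_j$ by $\sum_i y_{ji}$.

The result is a quantifier-free formula in the $y_{ji}$ and $c_k$. Its solutions in $\mathbb N$ are exactly the models with the chosen addresses and $a_i$. Solvability is decidable because the first-order theory of $(\mathbb N,0,1,+,\le)$ is decidable [7]. ∎

In [1] the bound is assumed only for models with distinct $a_i$, and fragments are closed under identifying address constants. Identifying the constants that coincide in a given model extends the bound to all satisfiable sentences. So Proposition 4 gives the criterion as stated there.

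### Order alone keeps decidability

**Proposition 5.** *Let $\varphi$ have one balance function and use $\le$ but not $+$. Let $K\ge1$ bound its numerals. If $\varphi$ has a model, then it has one with at most $l+K+d+1$ addresses. Hence satisfiability of such sentences is decidable.*

*Proof.* Delete addresses as in Section 2, but keep $K+d+1$ addresses of positive balance, or all if there are fewer. If the new true total $t$ equals $s$, we have a model.

Otherwise $s>t$ and at least $K+d+1$ positive balances remain. Then $t\ge K+d+1$, and $t\ge b(x)+K+d$ for every remaining $x$. So $t>h+d$, where $h$ is the largest of $K$ and the remaining balances. Change the values of the terms as follows:

- leave the values up to $h$ alone;
- move the at most $d$ values strictly between $h$ and $s$, in order, to $h+1,h+2,\dots$;
- subtract $s-t$ from each value that is at least $s$.

This map is strictly increasing on the values of terms, so it preserves every equality and inequality. It fixes the numerals of $\varphi$ and the balances, and it sends $s$ to $t$. The result is a model. Decidability follows from Proposition 4. ∎

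For one balance function with order and $l\ge2$, addition is thus exactly what makes the logic undecidable. We make no claim about addition without order, or about several balance functions without addition.
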